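\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\trop{\mathbb{T}}
\newcommand\Y{\mathcal{Y}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\trk}{trk}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Identities in Full Tropical Matrix Semigroups]{Identities in Full Tropical Matrix Semigroups: Length, Varieties and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the monoid of all $n \times n$ tropical matrices satisfies a nontrivial semigroup identity of length $e^{O(n \log n)}$, where the previous bound was $e^{O(n^2)}$. The proof rests on a rigidity theorem for matrix products whose tropical rank is almost full. We also show that no two of these monoids generate the same variety, answering a question left open by Aird. Finally, we prove that checking identities in them is coNP-complete for every $n \geq 2$, in contrast with the polynomial-time algorithm known for upper triangular matrices. This yields a complexity dichotomy for the tropical matrix semigroups defined by finite preorders.
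\end{abstract}

\maketitle

\section{Introduction}

The monoid $M_n(\trop)$ of $n \times n$ matrices over the tropical (max-plus) semiring satisfies nontrivial semigroup identities. This was proved for $n=2$ by Izhakian and Margolis \cite{IM10}, for $n=3$ by Shitov \cite{Shitov}, and for all $n$ by Izhakian and Merlet \cite{IM18}, building on identities for the upper triangular submonoid $UT_n(\trop)$ \cite{I14,O15}. The triangular identities are by now well understood. Daviaud, Johnson and Kambites \cite{DJK} characterised them by means of tropical polynomials, and deduced that for fixed $n$ they can be recognised in polynomial time. Johnson and Tran \cite{JT} developed the geometry of this characterisation, and Aird \cite{Aird} showed that each dimension gives a different variety. Much less is known about $M_n(\trop)$. Here we ask how short its identities can be, whether they determine $n$, and how hard they are to recognise.

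The identities of \cite{IM18} have length $e^{Cn^2+o(n^2)}$. They are built in $n$ stages, each of which lowers a rank by one, and each of which removes permutations by raising words to a power as large as $\lcm(1, \dots, n) = e^{n+o(n)}$. Permutations are a serious difficulty: $M_n(\trop)$ contains the symmetric group $S_n$, and the shortest semigroup identities for $S_n$ in the literature, due to Xu and Regan \cite{XR}, have length $e^{O(n/\log n)}$. Nor is it enough to remove them once, since new ones can appear whenever the rank drops.

In Section~\ref{sec_rigidity} we show that a new cycle of length $k$ can appear only at the cost of a drop in rank proportional to $k$, and that this drop is witnessed by a short word which does not depend on the matrices (Theorem~\ref{thm_rigidity}). Large powers are therefore needed only rarely. In Section~\ref{sec_short} we deduce that $M_n(\trop)$ satisfies a two-letter identity of length $e^{O(n \log n)}$ (Theorem~\ref{thm_short}). The exponent is within a factor $O(\log^2 n)$ of the one quoted above for $S_n$. We do not prove a matching lower bound.

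Section~\ref{sec_varieties} concerns the varieties generated by these monoids. Aird \cite{Aird} found identities which hold in $M_n(\trop)$ and fail in $M_{n+1}(\trop)$ when $n+1$ is prime or equal to $4$, and left the other dimensions open. We construct such an identity for every $n$ (Theorem~\ref{thm_varieties}). An analogous result for semiring varieties was recently obtained by Jiao and Yue \cite{JY}, but their separating identities involve addition.

In Section~\ref{sec_complexity} we show that, unless $\mathrm{P} = \mathrm{NP}$, the algorithm of \cite{DJK} has no counterpart for full matrices, even of size $2$. For every $n \geq 2$ it is coNP-hard to distinguish identities which hold in $M_n(\trop)$ from those which fail already in $M_2(\trop)$ (Theorem~\ref{thm_hard}). It follows that identity checking in $M_n(\trop)$ is coNP-complete. More generally, we determine its complexity in every semigroup $\Gamma(\trop)$ of \cite{DJK} with $\Gamma$ finite (Corollary~\ref{cor_dichotomy}). Earlier natural examples of infinite semigroups with coNP-hard identity checking are the twisted Brauer monoids \cite{KV}.

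These results can also be read in terms of automata, since $u=v$ holds in $M_n(\trop)$ exactly when no $n$-state max-plus automaton gives $u$ and $v$ different weights. Thus separating words of length $N$ can require $\Omega(\log N / \log\log N)$ states, where $\Omega(\sqrt{\log N})$ was known \cite{IM18}. Every additional state separates new pairs of words, and it is NP-complete to decide whether two states suffice for a given pair.

\section{Preliminaries}\label{sec_prelim}

We fix an integer $n \geq 2$. Unless stated otherwise, matrices have at most $n$ rows and columns, and implied constants are absolute.

\subsection{Tropical matrices and walks}
Let $\trop = \mathbb{R} \cup \{-\infty\}$. Matrices over $\trop$ are multiplied by the rule $(XY)_{ij} = \max_k (X_{ik} + Y_{kj})$. Juxtaposition and powers of matrices refer to this product, while all other arithmetic is the ordinary one. A square matrix is \emph{monomial} if each row and column has exactly one finite entry, and a monomial matrix is \emph{diagonal} if these entries lie on the diagonal. The monomial matrices form a group, with identity $I$, in which the diagonal ones form an abelian normal subgroup.

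Let $X_1, \dots, X_L \in M_r(\trop)$, and call $1, \dots, r$ \emph{vertices}. A \emph{walk} along $X_1 \cdots X_L$ is a sequence of vertices $\rho(0), \dots, \rho(L)$ whose \emph{weight} $\sum_t (X_t)_{\rho(t-1),\rho(t)}$ is finite. We refer to the argument of $\rho$ as \emph{time}. A walk is \emph{optimal} if no walk with the same ends is heavier, in which case its weight is the corresponding entry of the product. Subwalks of optimal walks are optimal. A step from a vertex to itself is a \emph{loop}. A walk \emph{rests} on an interval of time if it is constant there, and is \emph{direct} if it never returns to a vertex which it has left.

\subsection{Semigroup identities}
An \emph{identity} $u=v$ is a pair of non-empty words. It is \emph{nontrivial} if the words differ, and its \emph{length} is $\max(|u|,|v|)$. It \emph{holds} in a semigroup if both sides have the same value under every assignment of elements to the letters. For a word $w$ over $\{a,b\}$ we write $w(A,B)$ for the result of substituting $A$ for $a$ and $B$ for $b$, where $A$ and $B$ may be matrices or words. Padding with $-\infty$ embeds $M_r(\trop)$ in $M_{r+1}(\trop)$, so identities pass from larger dimensions to smaller ones.

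\subsection{Rank}
The \emph{permanent} $\per X$ of a square matrix is the maximum of $\sum_i X_{i,\sigma(i)}$ over all permutations $\sigma$. The matrix is \emph{nonsingular} if this maximum is finite and is attained by only one permutation, its \emph{optimal permutation}. In that case $\overline{X}$ denotes the monomial matrix obtained by keeping only the entries used by that permutation.

The \emph{tropical rank} $\trk X$ is the largest size of a nonsingular submatrix of $X$. The \emph{factor rank} $\frk X$ is the least $s$ such that $X = PQ$ where $P$ has $s$ columns. Both ranks are $0$ if $X$ has no finite entry. Clearly the factor rank of a product is at most that of each factor. We need two results from \cite{IM18}, where the first is credited to earlier work of Izhakian, Rowen and Merlet.

\begin{theorem}\label{thm_IM}
Let $X, Y \in M_r(\trop)$.
\begin{itemize}
\item[(i)] If $XY$ is nonsingular then so are $X$ and $Y$, we have $\per(XY) = \per X + \per Y$, and the optimal permutation of $XY$ is that of $X$ followed by that of $Y$.
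\item[(ii)] If $t \geq (r-1)^2+1$ then $\frk(X^t) \leq \trk X$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem_full}
Suppose that $X = X_1 \cdots X_L$ is nonsingular. Then $\overline{X} = \overline{X}_1 \cdots \overline{X}_L$. If moreover every $\overline{X}_t$ is diagonal, then each finite entry of $X$ is the weight of a direct walk.
\end{lemma}
\begin{proof}
The matrix $\overline{X}_1 \cdots \overline{X}_L$ is entrywise at most $X$. By Theorem~\ref{thm_IM}(i) its finite entries have the same positions and the same sum as those of $\overline{X}$, which proves the first claim. For the second, take an optimal walk with as many loops as possible. If it is at $i$ at times $s < t$, then the first claim applied to $X_{s+1} \cdots X_t$ shows that resting at $i$ on $[s,t]$ is optimal. Hence the walk does rest there.
\end{proof}

The next observation, due to Shitov \cite{Shitov}, allows induction on the dimension. It is proved by rebracketing.

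\begin{lemma}\label{lem_shitov}
Let $Z = PQ$ be a square matrix, where $P$ and $Q$ may be rectangular. For every word $w$ in $k$ letters and all $X_1, \dots, X_k$ of the same size as $Z$,
$$w(ZX_1, \dots, ZX_k)\, Z \ = \ P\, w(QX_1P, \dots, QX_kP)\, Q.$$
\end{lemma}

Identities which are valid under a nonsingularity hypothesis appear in \cite{Shitov, IM18}. We need one of polynomial length. Put $\pi = (a^nb)^na^n$, which is a palindrome.

\begin{lemma}\label{lem_pi}
Let $X, Y \in M_r(\trop)$ be nonsingular, with $\overline{X} = \overline{Y}$ diagonal. If $(\pi a \pi)(X,Y)$ and $(\pi b \pi)(X,Y)$ are nonsingular, then they are equal.
\end{lemma}
\begin{proof}
Let $\{\ell, \ell'\} = \{a,b\}$. By Lemma~\ref{lem_full} it is enough to convert a direct walk along $\pi \ell \pi$ into a walk along $\pi \ell' \pi$ which has the same ends and is at least as heavy. Among the vertices visited, let $h$ maximise $X_{hh} = Y_{hh}$. Reversing time and transposing if necessary, we may assume that $h$ is visited at a time $t > |\pi|$.

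Mark the letters of $\pi \ell \pi$ at which the walk does not take a loop; there are at most $n-1$ of them. If $\ell = a$, delete $n+1$ unmarked letters from the central factor $a^{2n+1}$. In either case the word now has the form $(a^nb)^ma^n$. Delete each of the blocks $a^nb$ which contains no mark. What remains is a prefix of $\pi$.

Only loops have been deleted, so the survivors among the first $t$ steps form a walk to $h$ along a prefix of $\pi$. Let this walk rest at $h$ until time $t$, and then follow the original walk. The result is a walk along $\pi \ell' \pi$. Each deleted loop has been replaced by a loop at $h$, so the weight has not decreased.
\end{proof}

\section{Products of Almost Full Rank}\label{sec_rigidity}

We use two ways of expressing the absence of permutations. A square matrix $X$ is \emph{tame} if, for every $m > 2n^2$, each finite entry of $X^m$ is the weight of a walk along $X \cdots X$ which rests on $[n^2, m-n^2]$. A vertex $i$ is \emph{settled} for $X$ if $(X^k)_{ii} \leq k X_{ii}$ for $1 \leq k \leq n$. In this section we bound the number of unsettled vertices of a product of two tame matrices, taken in any order and with any repetitions, by the loss of rank in another such product.

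Let $X = X_1 \cdots X_L \in M_r(\trop)$. Fix a nonsingular submatrix of $X$, whose optimal permutation matches rows $i_1, \dots, i_s$ with columns $j_1, \dots, j_s$ respectively. A \emph{system} is any family $\rho_1, \dots, \rho_s$ in which $\rho_k$ is an optimal walk from $i_k$ to $j_k$.

Given a row vector $\theta \in \trop^r$, put $f_t = \theta X_1 \cdots X_t$. A walk of weight $\omega$ from $i$ at time $p$ to $j$ at time $q$ satisfies $f_p(i) + \omega \leq f_q(j)$. We call it \emph{tight} if the two sides are equal and finite. The following lemma is a form of the usual duality for the assignment problem.

\begin{lemma}\label{lem_potential}
There is a vector $\theta$, depending only on $X$ and the chosen submatrix, such that in every system:
\begin{itemize}
\item[(i)] all subwalks of each $\rho_k$ are tight; and
\item[(ii)] no tight walk, even of length zero, starts on $\rho_k$ and ends on $\rho_l$ with $k \neq l$.
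\end{itemize}
In particular, the walks of a system occupy distinct vertices at each time.
\end{lemma}
\begin{proof}
For $k \neq l$ give the edge $k \to l$ the weight $X_{i_k j_l} - X_{i_l j_l} + \varepsilon$. By nonsingularity, all cycles have negative weight when $\varepsilon > 0$ is small. Let $\theta(i_l)$ be the largest weight of a possibly empty path ending at $l$, and let the remaining entries of $\theta$ be $-\infty$. Then
$$\theta(i_k) + X_{i_k j_l} \ < \ \theta(i_l) + X_{i_l j_l} \ = \ f_L(j_l) \qquad (k \neq l).$$
The equality says that $\rho_l$ is tight, so each of its steps is tight. A walk as in (ii) would combine with parts of $\rho_k$ and $\rho_l$ to give a tight walk from $i_k$ to $j_l$, contrary to the inequality.
\end{proof}

Let $\Y$ be a list of one or two matrices in $M_r(\trop)$, and let $\Omega(\Y)$ be the set of differences of two finite entries of the same member of $\Y$. For $h \geq 1$, we say that $g \in \trop^r$ is \emph{$(\Y,h)$-generic} if
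$$|g(i) - g(j) - \omega| \ > \ h\, |Y_{ii} - Y_{jj}|$$
whenever $Y \in \Y$, $\omega \in \Omega(\Y)$, the numbers $g(i), g(j), Y_{ii}, Y_{jj}$ are finite, and $Y_{ii} \neq Y_{jj}$. The point of this condition is that it allows only a few resting walks to start moving within the next $h$ steps.

\begin{lemma}\label{lem_exit}
Take a system, and $\theta$ as in Lemma~\ref{lem_potential}. Let $p < q \leq q'$ be times such that $X_{p+1}, \dots, X_{q'}$ all belong to $\Y$, and each member of $\Y$ occurs among $X_{p+1}, \dots, X_q$. Let $G$ be a set of vertices, at each of which a walk of the system rests on $[p,q]$. Suppose that $f_p$ agrees on $G$ with a $(\Y,h)$-generic vector, where $h \geq q'-p$. Then all but at most $|\Y|(r-|G|)$ of these walks rest on $[p,q']$.
\end{lemma}
\begin{proof}
For $i \in G$ and $p \leq t \leq q'$, put $g_t(i) = f_p(i) + \sum_{p < s \leq t} (X_s)_{ii}$. This is finite, and equals $f_t(i)$ for as long as the walk at $i$ has not moved. For distinct $i, j \in G$, write $D_t = g_t(i) - g_t(j)$. We claim that there are no $\omega \in \Omega(\Y)$ and $s, t \in [p,q']$ with
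\begin{equation}\label{eq_cross}
D_s \ \leq \ \omega \ < \ D_t.
\end{equation}
Indeed, $D$ would then be non-constant, so $\delta = \max_{Y \in \Y} |Y_{ii} - Y_{jj}|$ would be positive. Both $D_s$ and $D_t$ lie within $h\delta$ of $D_p$, hence so would $\omega$, contradicting genericity.

Suppose that the walk at $i \in G$ first moves between times $t$ and $t+1 \leq q'$, to the vertex $k$, and let $Y = X_{t+1}$. Call $(Y,k)$ its \emph{exit}. For $j \in G \setminus \{i\}$, Lemma~\ref{lem_potential}(ii) shows that a walk which rests at $j$ on $[p,t]$ and then steps to $k$ cannot be tight. Thus
\begin{equation}\label{eq_exit}
g_t(j) + Y_{jk} \ < \ f_{t+1}(k) \ = \ g_t(i) + Y_{ik}.
\end{equation}

Suppose that $k \in G$, and take $j = k$. Then \eqref{eq_exit} gives $D_t > Y_{jj} - Y_{ij}$. Choose $s$ with $p \leq s < q$ and $X_{s+1} = Y$. The walks at $i$ and $j$ both rest during this step, so $g_s(i) + Y_{ij} \leq f_{s+1}(j) = g_s(j) + Y_{jj}$. Hence $D_s \leq Y_{jj} - Y_{ij}$, and we have \eqref{eq_cross}. Therefore $k \notin G$.

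Suppose next that the walk at another vertex $j \in G$ has the same exit, taken between times $s$ and $s+1$. Applying \eqref{eq_exit} to each of the two walks gives $D_s < Y_{jk} - Y_{ik} < D_t$, which is again \eqref{eq_cross}. So distinct walks have distinct exits, and only $|\Y|(r-|G|)$ exits are available.
\end{proof}

We obtain generic vectors by resting for a random length of time. Write $\diag Y$ for the vector of diagonal entries of $Y$.

\begin{lemma}\label{lem_random}
Fix $g \in \trop^r$. Let $m_Y$, for $Y \in \Y$, be independent random variables, each uniform on a set of at least $T$ consecutive positive integers. The probability that $g + \sum_{Y \in \Y} m_Y \diag Y$ is not $(\Y,h)$-generic is at most $12n^6h/T$.
\end{lemma}
\begin{proof}
There are at most $4n^6$ choices of $Y$, $i$, $j$ and $\omega$ in the definition. Fix one, and fix the variable other than $m_Y$ if there is one. Then at most $2h+1 \leq 3h$ values of $m_Y$ violate the required inequality.
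\end{proof}

We can now prove the rigidity theorem. The passage from a random word to a single word which serves for all matrices uses the familiar device of counting sign patterns.

\begin{theorem}\label{thm_rigidity}
For every non-empty word $w$ over $\{a,b\}$ there is a word $w^\sharp$ over $\{a,b\}$, of length $O(n^{19}|w|^2)$, with the following property. For all $r \leq n$ and all tame $A, B \in M_r(\trop)$, the number of unsettled vertices of $w(A,B)$ is at most $21\,(r - \trk w^\sharp(A,B))$.
\end{theorem}
\begin{proof}
Put
$$h_1 = n^2+1, \quad S = 800n^6h_1, \quad h_2 = 2S + n|w| + 1, \quad T = 800n^6h_2,$$
and let $N = Cn^5|w|$, where $C$ is a large absolute integer constant. Consider a random word consisting of $N$ \emph{blocks} of the form
$$a^{m_1}\, b^{m_2}\, a^{m_3}\, w^n.$$
All $3N$ exponents are independent, with $m_1$ and $m_2$ uniform on the integers in $(T,2T]$, and $m_3$ uniform on those in $(S,2S]$. We call $a^{m_1}$, $b^{m_2}$ and $a^{m_3}$ the \emph{runs} of the block. The length of the word is at most $L = 7NT$, which is $O(Cn^{19}|w|^2)$.

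\smallskip\noindent\emph{Good blocks.}
A \emph{datum} consists of a dimension $r \leq n$, matrices $A, B \in M_r(\trop)$ and vectors $\theta, \theta' \in \trop^r$. Given a datum, substitute $A$ and $B$ into the word and define the vectors $f_t$ from $\theta$. Call a block \emph{forward good} if the following hold.
\begin{itemize}
\item[(a)] For each of its runs, with matrix $Y$, starting time $s$ and length $m$, the vector $f_{s+n^2} + (m-2n^2-1)\diag Y$ is $((Y),h_1)$-generic.
\item[(b)] If the block starts at time $s$, then $f_s + m_1 \diag A + (m_2-1)\diag B$ is $((A,B),h_2)$-generic.
\end{itemize}
Call it \emph{backward good} if its runs satisfy (a) in the reversed word, with the matrices transposed and $\theta'$ in place of $\theta$. Call it \emph{good} if it is both.

Fix a datum. The vectors $f_{s+n^2}$ in (a) and $f_s$ in (b) are determined by the exponents which precede the run or block concerned. By Lemma~\ref{lem_random}, whatever the earlier blocks may be, a block fails to be forward good with probability at most $4 \cdot 12/800 < 1/16$. Hence the probability that at least half of the blocks fail is at most $2^N 16^{-N/2} = 2^{-N}$. Conditioning on later blocks instead gives the same bound for backward goodness. So the probability that there is no good block is at most $2^{1-N}$.

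\smallskip\noindent\emph{One word for all data.}
A datum has at most $D = 3n^2$ entries. Once we know $r$ and which entries are finite, each finite $f_t(i)$ is a maximum of linear forms in those entries, with integer coefficients between $0$ and $L$. It follows that the goodness of every block of every possible word is determined by the signs of the linear forms with integer coefficients in $[-3L,3L]$. There are $F \leq (6L+1)^D$ such forms, and $F$ linear forms in at most $D$ real variables have at most $(2F+1)^D$ sign patterns. The data therefore fall into at most
$$n\, 2^D (2F+1)^D \ = \ \exp(O(n^4 \log L))$$
classes, within each of which the same blocks are good. If $C$ is large enough then this number is less than $2^{N-1}$. So some outcome contains a good block for every datum, and we take it as $w^\sharp$.

\smallskip\noindent\emph{Counting unsettled vertices.}
Let $A, B \in M_r(\trop)$ be tame, and let $\trk w^\sharp(A,B) = r-c$. We may assume that $c < r$. Choose a nonsingular submatrix of size $r-c$. Lemma~\ref{lem_potential} gives a vector $\theta$ for this submatrix, and a vector $\theta'$ for the corresponding submatrix of the transposed product. Choose a block which is good for the resulting datum. By tameness there is a system whose walks all rest during each run of this block, apart from the first and last $n^2$ steps of the run.

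Consider one of these runs, with matrix $Y$, starting time $s$ and length $m$. Let $G$ be the set of $r-c$ vertices at which the walks rest, and put $q' = s+m$, $q = q'-n^2$ and $p = q-1$. By tightness, $f_p$ agrees on $G$ with the vector in (a). Lemma~\ref{lem_exit} shows that at most $c$ walks move during the last $n^2$ steps of the run. The reversed walks form a system for the transposed product, so likewise at most $c$ move during the first $n^2$ steps.

Now let $G$ be the set of vertices at which a walk rests throughout all three runs, so that $|G| \geq r-7c$. Let $p$ be the time one step before the end of $b^{m_2}$, let $q = p+2$, and let $q'$ be the end of the block. Then $q'-p \leq h_2$, the two steps in $[p,q]$ use $B$ and $A$, and $f_p$ agrees on $G$ with the vector in (b). By Lemma~\ref{lem_exit}, at most $14c$ of these walks move before time $q'$.

Thus there are at least $r-21c$ vertices $i$ at which an optimal walk rests throughout $w^n$. Its restriction to $w^k$ is optimal for each $k \leq n$. Writing $W = w(A,B)$, we obtain $(W^k)_{ii} = kW_{ii}$, so $i$ is settled.
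\end{proof}

\section{Short Identities in $M_n(\trop)$}\label{sec_short}

We first show that a matrix with few unsettled vertices can be made tame by a small power. The exchange of cycles in the proof is standard in the study of tropical matrix powers; compare \cite{MNS, IM18}.

\begin{lemma}\label{lem_tame}
Let $X = PR \in M_r(\trop)$, where $P$ and $R$ may be rectangular, and suppose that $X$ has at most $K$ unsettled vertices. If $e \geq 2$ is divisible by each of $1, \dots, K$, then $(RP)^e$ is tame.
\end{lemma}
\begin{proof}
Take an optimal walk along $X^N$, where $N > 2n^2$. Among the simple cycles all of whose edges it uses, choose one of largest mean weight $\mu$. If this cycle has a settled vertex, then the loop at that vertex has weight at least $\mu$. Otherwise the cycle has length at most $K$. In either case the walk meets a cycle $\gamma$ of mean weight at least $\mu$, whose length $g \leq n$ divides $e$.

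Cut the walk at a vertex of $\gamma$. If either part has length at least $rg$, then two of its vertices at times $0, g, \dots, rg$ coincide. Remove the closed subwalk between them, and insert at the cut as many copies of $\gamma$ as will restore the length. The removed subwalk decomposes into simple cycles of mean weight at most $\mu$, so no weight is lost. Repeat until both of the original parts are shorter than $rg \leq n^2$. We obtain an optimal walk with the same ends which has period $e$ on $[n^2, N-n^2]$.

Now let $m > 2n^2$ and $N = em-1$, so that $(RP)^{em} = RX^NP$. Each finite entry of this matrix is the weight of a walk whose part along $X^N$ is periodic as above. Split every $X$-step optimally into a $P$-step and an $R$-step, in a way which depends only on its two ends. The intermediate vertices, together with the two ends of the whole walk, form an optimal walk along $(RP)^{em}$ with period $e$ on $[n^2+1, em-n^2-1]$. As $e \geq 2$, this interval contains $[en^2, e(m-n^2)]$. Keeping every $e$th vertex gives an optimal walk along $((RP)^e)^m$ which rests on $[n^2, m-n^2]$.
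\end{proof}

A \emph{$k$-reducer} is a triple $(u,v,z)$ of non-empty words over $\{a,b\}$, with $u \neq v$ and $|u| = |v|$, such that for all $r \leq n$ and all tame $A, B \in M_r(\trop)$,
$$u(A,B) = v(A,B) \qquad \textrm{or} \qquad \frk z(A,B) \leq r-k.$$
Its \emph{length} is the greatest of the lengths of the three words.

\begin{lemma}\label{lem_one}
There is a $1$-reducer of length $O(n^4)$.
\end{lemma}
\begin{proof}
Put $u = (\pi a \pi)(ab,ba)$, $v = (\pi b \pi)(ab,ba)$ and $z = (a^{3n^2} b^{3n^2} uv)^{n^2}$. Suppose that $A, B \in M_r(\trop)$ are tame and $\frk z(A,B) = r$. By Theorem~\ref{thm_IM}, the matrices $A^{3n^2}$, $B^{3n^2}$, $u(A,B)$ and $v(A,B)$ are nonsingular.

Take a system of $r$ walks along $A^{3n^2}$ which rest on $[n^2,2n^2]$. At each step they perform a permutation of the vertices. Their total weight is $3n^2 \per A$, so each of these permutations is the optimal one for $A$. Hence $\overline{A}$ is diagonal, and similarly so is $\overline{B}$. By Lemma~\ref{lem_full}, $\overline{AB}$ and $\overline{BA}$ are equal and diagonal. Lemma~\ref{lem_pi} now gives $u(A,B) = v(A,B)$.
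\end{proof}

The next proposition is where rigidity is used. Its exponential factor depends on $k$ alone.

\begin{proposition}\label{prop_double}
If there is a $k$-reducer of length $L$, then there is a $2k$-reducer of length $O(n^{21} 4^{42k} L^2)$.
\end{proposition}
\begin{proof}
Let $(u,v,z)$ be the given reducer, and let $e = \lcm(1, \dots, 42k) \leq 4^{42k}$. Put $a' = (zu)^e$ and $b' = (zv)^e$, and define
\begin{gather*}
u' = u(a',b')\,z, \qquad v' = v(a',b')\,z, \\
z' = z(a',b')\,z\, \big((zu)^\sharp\big)^{n^2} \big((zv)^\sharp\big)^{n^2}.
\end{gather*}
The words $a'$ and $b'$ are distinct and of equal length, so the same is true of $u'$ and $v'$. The bound on the lengths follows from Theorem~\ref{thm_rigidity}.

Let $A, B \in M_r(\trop)$ be tame, and suppose for a contradiction that $u'(A,B) \neq v'(A,B)$ and $\frk z'(A,B) > r-2k$. Write $U$, $V$ and $Z$ for the values of $u$, $v$ and $z$. The first supposition implies that $U \neq V$ and that $Z$ has a finite entry. Hence $Z = PQ$, where $P$ has $s$ columns and $1 \leq s \leq r-k$.

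By the second supposition and Theorem~\ref{thm_IM}(ii), the values of $(zu)^\sharp$ and $(zv)^\sharp$ have tropical rank greater than $r-2k$. Theorem~\ref{thm_rigidity} shows that $ZU = P(QU)$ and $ZV = P(QV)$ each have at most $42k$ unsettled vertices. So by Lemma~\ref{lem_tame} the $s \times s$ matrices
$$A' = (QUP)^e \qquad \textrm{and} \qquad B' = (QVP)^e$$
are tame. By Lemma~\ref{lem_shitov}, the value of $w(a',b')\,z$ is $P\,w(A',B')\,Q$ for every word $w$. Taking $w = u$ and $w = v$ shows that $u(A',B') \neq v(A',B')$. Since $(u,v,z)$ is a $k$-reducer, taking $w = z$ then gives
$$\frk z'(A,B) \ \leq \ \frk z(A',B') \ \leq \ s-k \ \leq \ r-2k,$$
a contradiction.
\end{proof}

\begin{theorem}\label{thm_short}
The monoid $M_n(\trop)$ satisfies a nontrivial two-letter semigroup identity of length $e^{O(n \log n)}$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem_one} and Proposition~\ref{prop_double} give, for every power of two $k$, a $k$-reducer whose length $L_k$ satisfies $\log L_1 = O(\log n)$ and
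$$\frac{\log L_{2k}}{2k} \ \leq \ \frac{\log L_k}{k} + O(1) + O\Big(\frac{\log n}{k}\Big).$$
Let $k$ be the power of two with $n < k \leq 2n$, and let $(u,v,z)$ be the $k$-reducer. Summing the inequalities gives $\log L_k = O(n \log n)$. No matrix has negative rank, so $u(A,B) = v(A,B)$ for all tame $A, B \in M_n(\trop)$.

Let $m = \lcm(1, \dots, n) \leq 4^n$. Lemma~\ref{lem_tame}, with $P = I$ and $K = n$, shows that the $m$th power of every matrix in $M_n(\trop)$ is tame. So $u(a^m,b^m) = v(a^m,b^m)$ is an identity of the required kind.
\end{proof}

Appending a common suffix to the two sides gives the following.

\begin{corollary}
There is a constant $c > 0$ such that, for all large $N$, some two distinct binary words of length $N$ receive the same weight from every max-plus automaton with at most $c \log N / \log\log N$ states.
\end{corollary}

\section{The Varieties Generated by Full Matrix Monoids}\label{sec_varieties}

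In the rest of the paper we need identities which hold in one monoid and fail in another. We obtain them from the induction of \cite{Shitov, IM18}, adding extra letters at every stage so that a failure can be carried from one stage to the next.

Let $p$ and $q$ be words over an alphabet with two distinguished letters $x$ and $y$. We call $(p,q)$ a \emph{full rank pair} if:
\begin{itemize}
\item[(i)] $p$ and $q$ become the same word when $y$ is replaced by $x$; and
\item[(ii)] for $r \leq n$, every assignment in $M_r(\trop)$ which makes $pq$ nonsingular gives $p$ and $q$ the same value.
\end{itemize}
Given such a pair, put $z = d\,(pq)^{n^2} d'$, where $d$ and $d'$ are new letters. We define its \emph{associated identities} $u_r = v_r$ recursively, starting from $u_0 = x$ and $v_0 = y$. To obtain $u_{r+1}$ and $v_{r+1}$, make the simultaneous substitution
\begin{equation}\label{eq_lift}
x \mapsto zp, \qquad y \mapsto zq, \qquad \ell \mapsto z\hat{\ell} \quad (\ell \neq x,y)
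\end{equation}
in $u_r$ and $v_r$, where each $\hat{\ell}$ is a new letter, and then append $z$ to both words.

\begin{lemma}\label{lem_lift}
For $1 \leq r \leq n$, the identity $u_r = v_r$ holds in $M_r(\trop)$.
\end{lemma}
\begin{proof}
By (i) and induction, $u_r$ and $v_r$ become the same word when $y$ is replaced by $x$. Let $0 \leq r < n$, and take an assignment in $M_{r+1}(\trop)$. If $pq$ is nonsingular, then $zp$ and $zq$ have the same value by (ii), and hence so do $u_{r+1}$ and $v_{r+1}$. Otherwise the value of $z$ has factor rank $s \leq r$, by Theorem~\ref{thm_IM}(ii). If $s = 0$ then neither side has a finite entry. If $s \geq 1$ then $u_r = v_r$ holds in $M_s(\trop)$ by induction, and Lemma~\ref{lem_shitov} applies.
\end{proof}

Both of our applications start from the words
\begin{equation}\label{eq_start}
x_0 = x^N c^N y^N (c')^N, \qquad y_0 = y^N c^N x^N (c')^N, \qquad \textrm{where } N = n!,
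\end{equation}
and $c$ and $c'$ are further letters. The $N$th power of a monomial matrix of size at most $n$ is diagonal. So if the values of $x_0$ and $y_0$ are nonsingular matrices $X$ and $Y$ of such a size, then $\overline{X}$ and $\overline{Y}$ are equal and diagonal, by Lemma~\ref{lem_full}.

\begin{theorem}\label{thm_varieties}
For every $r \geq 1$ there is a semigroup identity which holds in $M_r(\trop)$ and fails in $M_{r+1}(\trop)$. Hence the varieties generated by the monoids $M_r(\trop)$ form a strictly increasing chain.
\end{theorem}
\begin{proof}
Put $p = (\pi a \pi)(x_0,y_0)$ and $q = (\pi b \pi)(x_0,y_0)$. This is a full rank pair by Lemma~\ref{lem_pi}. Since $n$ is arbitrary, by Lemma~\ref{lem_lift} it suffices to falsify each associated identity $u_r = v_r$ in $M_{r+1}(\trop)$.

In any dimension, let $D(\xi)$ be the diagonal matrix whose first diagonal entry is $\xi \in \mathbb{R}$ and whose others are $0$. We prove by induction that there is a falsifying assignment which sends both $x$ and $y$ to matrices of this form. This is clear for $r = 0$. Suppose that $\phi$ is such an assignment in $M_{r+1}(\trop)$, with $\phi(x) = D(\xi)$ and $\phi(y) = D(\eta)$.

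Let $h = r+2$. The matrices $X \in M_h(\trop)$ with $X_{ih} = -\infty$ for all $i < h$ form a subsemigroup $\mathcal{S}$. Deleting the last row and column is a surjective morphism from $\mathcal{S}$ to $M_{r+1}(\trop)$, and we call the image of a matrix its \emph{corner}. Identify a transformation $\tau$ of the vertices with the matrix having $0$ in the positions $(i,\tau(i))$ and $-\infty$ elsewhere. Send $c$ to the transformation which takes $1$ to $h$, and $c'$ to the one which takes $h$ to $1$, each fixing all other vertices. Both are idempotent. Also send
$$x \mapsto D\big((\xi-\eta)/N\big), \qquad y \mapsto I, \qquad d \mapsto D(\zeta), \qquad d' \mapsto I,$$
where $\zeta$ is yet to be chosen.

A walk from $1$ along $x_0$ or $y_0$ reads the first power in \eqref{eq_start} at $1$, reads the third at $h$, and ends at $1$. Hence the values of $x_0$ and $y_0$ lie in $\mathcal{S}$, with corners $D(\xi-\eta)$ and $I$. It follows that the corner of $z$ is invertible, and that for a suitable $\zeta$ the corners of $zp$ and $zq$ are $D(\xi)$ and $D(\eta)$. For each new letter $\hat{\ell}$, choose a value in $\mathcal{S}$ such that the corner of $z\hat{\ell}$ is $\phi(\ell)$. The corners of $u_{r+1}$ and $v_{r+1}$ are then $\phi(u_r)$ and $\phi(v_r)$ multiplied by the same invertible matrix, so they differ.
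\end{proof}

\section{Complexity of Checking Identities}\label{sec_complexity}

The \emph{identity checking problem} for a fixed semigroup asks whether a given identity, over an arbitrary finite alphabet, holds in it. We reduce from hypergraph colouring. A hypergraph is \emph{$k$-colourable} if its vertices can be given $k$ colours so that no edge is monochromatic. The following theorem is due to Dinur, Regev and Smyth \cite{DRS}; see also \cite{Wrochna}.

\begin{theorem}\label{thm_DRS}
For every fixed $k \geq 2$, it is NP-hard to distinguish $3$-uniform hypergraphs which are $2$-colourable from those which are not $k$-colourable.
\end{theorem}

The colours will be optimal permutations, and we need an equation which is forced by any one monochromatic edge. Given elements $x_0$, $y_0$, $f_1, \dots, f_m$ and $g_1, \dots, g_m$ of a semigroup, define
\begin{equation}\label{eq_gadget}
\begin{aligned}
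\alpha_k &= (g_m x_k y_k f_m) \cdots (g_1 x_k y_k f_1), & \qquad x_{k+1} &= \alpha_k\, x_k\, \beta_k, \\
\beta_k &= (g_1 y_k x_k f_1) \cdots (g_m y_k x_k f_m), & y_{k+1} &= \alpha_k\, y_k\, \beta_k.
\end{aligned}
\end{equation}
The next proof combines the convexity behind Adjan's identity (see \cite{DJK, JT}) with an iteration in the manner of Okni\'nski \cite{O15}.

\begin{lemma}\label{lem_gadget}
Let $x_0$, $y_0$ and all the $f_e$ and $g_e$ be matrices in $UT_r(\trop)$ with finite diagonal entries, where $r \leq n$. If $\diag x_0 = \diag y_0$, and $\diag f_e = \diag g_e$ for at least one $e$, then $x_n = y_n$.
\end{lemma}
\begin{proof}
Fix such an $e$. We show by induction that $x_k$ and $y_k$ agree in all positions $(i,j)$ with $j-i \leq k$. This holds for $k = 0$.

Let $j-i \leq k+1$, and take a walk from $i$ to $j$ along $x_{k+1}$ or $y_{k+1}$, factorised as in \eqref{eq_gadget}. The two factorisations differ only in the central factor. If the central step advances by at most $k$, then the walk has the same weight along both. Otherwise the walk rests at $i$, jumps to $j$ at the centre, and rests at $j$.

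Put $\lambda(X) = X_{ii} - X_{jj}$, which is additive on products of triangular matrices, and let
$$\Lambda \ = \ \lambda(f_e) + \sum_{l < e} \lambda(g_l x_k y_k f_l) + \begin{cases} 2\lambda(x_k) & \textrm{if the central factor is } x_k, \\ \lambda(x_k) & \textrm{if it is } y_k. \end{cases}$$
Move the jump to the copy of the central factor in the bracket of $\alpha_k$ with index $e$. This changes the weight by $-\Lambda$. Since $\lambda(x_k) = \lambda(y_k)$ and $\lambda(f_e) = \lambda(g_e)$, moving it instead to the copy in the corresponding bracket of $\beta_k$ changes the weight by $+\Lambda$. So one of the two new walks is at least as heavy as the original. It takes a loop at the centre, and therefore has the same weight along $x_{k+1}$ and $y_{k+1}$.
\end{proof}

\begin{theorem}\label{thm_hard}
For every fixed $n \geq 2$, it is NP-hard to distinguish identities which fail in $M_2(\trop)$ from identities which hold in $M_n(\trop)$. Hence identity checking is coNP-hard for every semigroup whose variety lies between those generated by $M_2(\trop)$ and $M_n(\trop)$.
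\end{theorem}
\begin{proof}
Let $H$ be a $3$-uniform hypergraph without isolated vertices, with edges numbered $1, \dots, m$, and let $N = n!$. Take a letter $h_i$ for each vertex $i$, and letters $b_e$ and $b'_e$ for each edge $e$. Write $R(h,h',b) = h\, b^N h^{N-1} (h')^N$, and for the edge $e$ with vertices $i$, $j$ and $k$ put
$$f_e = R(h_i,h_j,b_e)\, R(h_i,h_k,b'_e), \qquad g_e = R(h_j,h_i,b_e)\, R(h_k,h_i,b'_e).$$
Define words by \eqref{eq_start} and \eqref{eq_gadget}, and let $p = x_n$ and $q = y_n$. Form $z$ and the identities $u_r = v_r$ from $p$ and $q$ as in Section~\ref{sec_varieties}. Since $n$ is fixed, $u_n = v_n$ can be computed from $H$ in polynomial time. By Theorem~\ref{thm_DRS}, it is enough to show that this identity holds in $M_n(\trop)$ if $H$ is not $N$-colourable, and fails in $M_2(\trop)$ if $H$ is $2$-colourable.

Suppose first that $H$ is not $N$-colourable. By Lemma~\ref{lem_lift} we need only check that $(p,q)$ is a full rank pair, and condition (i) is clear. Take an assignment in $M_r(\trop)$, with $r \leq n$, which makes $pq$ nonsingular, and identify words with their values. All factors of $pq$ are then nonsingular. Colouring each vertex $i$ by the optimal permutation of $h_i$ uses at most $N$ colours, so some edge is monochromatic.

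For monomial $h$, $h'$ and $b$, the matrix
$$R(h,h',b) \ = \ (h\, b^N h^{-1})\, h^N (h')^N$$
is a product of three diagonal matrices. The first of them depends on $h$ only through its permutation, so $R(h,h',b) = R(h',h,b)$ when $h$ and $h'$ have the same permutation. By Lemma~\ref{lem_full}, all the $\overline{f_e}$ and $\overline{g_e}$ are therefore diagonal, and $\overline{f_e} = \overline{g_e}$ for the monochromatic edge. We also know that $\overline{x_0} = \overline{y_0}$ is diagonal.

Regard $p$ and $q$ as products of the matrices $x_0$, $y_0$, $f_e$ and $g_e$. By Lemma~\ref{lem_full}, any finite entry of $p$ is the weight of a direct walk. Renumber the vertices so that this walk is non-decreasing, and replace all entries below the diagonal in these factors by $-\infty$. The walk survives, so Lemma~\ref{lem_gadget} provides a walk along $q$ which has the same ends and is at least as heavy. It is also a walk for the original factors. Thus $p \leq q$ entrywise, and by symmetry $p = q$, proving (ii).

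Now suppose that $H$ is $2$-colourable. For $t \in \mathbb{R}$ and $s \in \trop$ put
$$J = \begin{pmatrix} -\infty & 0 \\ 0 & -\infty \end{pmatrix}, \qquad \Delta_t = \begin{pmatrix} t & -\infty \\ -\infty & -t \end{pmatrix}, \qquad E_s = \begin{pmatrix} 0 & s \\ -\infty & 0 \end{pmatrix}.$$
Then $J \Delta_t J = \Delta_{-t}$, $E_s E_{s'} = E_{\max(s,s')}$ and $\Delta_{-t} E_s \Delta_t = E_{s-2t}$. Send each $h_i$ to $I$ or $J$ according to the colour of $i$. As $N$ is even, $R(h_i,h_j,b)$ then has the value $h_i b^N h_i$.

Let $t > 0$. No edge is monochromatic, so by sending one of $b_e$ and $b'_e$ to $I$ and the other to $\Delta_{\pm t/N}$, we can arrange that $f_e = \Delta_t$ and $g_e = \Delta_{-t}$ for every $e$. Finally, send
$$x \mapsto E_0, \quad y \mapsto I, \quad c \mapsto \Delta_{-t/N}, \quad c' \mapsto \Delta_{t/N}, \quad d \mapsto \Delta_{-t}, \quad d' \mapsto \Delta_t.$$
Induction on $k$ gives $x_k = E_0$ and $y_k = \alpha_k = \beta_k = E_{-2t}$. Hence $z = zq = E_{-2t}$ and $zp = E_0$. As $t \to \infty$, we have $z \to I$ entrywise in $[-\infty,\infty)$.

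We claim that each $u_r = v_r$ is falsified in $M_2(\trop)$ by an assignment sending $x$ to $E_0$ and $y$ to $I$. This is clear for $r = 0$. Given such an assignment $\phi$ for $r$, use the assignment just described, together with $\hat{\ell} \mapsto \phi(\ell)$. Tropical matrix multiplication is continuous, so by \eqref{eq_lift} the values of $u_{r+1}$ and $v_{r+1}$ tend to $\phi(u_r)$ and $\phi(v_r)$ as $t \to \infty$. They therefore differ for large $t$. This proves the claim, and the case $r = n$ completes the proof.
\end{proof}

Let $\Gamma$ be a finite non-empty set with a reflexive and transitive relation $\preceq$. As in \cite{DJK}, let $\Gamma(\trop)$ be the semigroup of matrices $X$ indexed by $\Gamma$ such that $X_{ij} = -\infty$ unless $i \preceq j$.

\begin{corollary}\label{cor_dichotomy}
Identity checking for $\Gamma(\trop)$ is solvable in polynomial time if $\preceq$ is a partial order, and is coNP-complete otherwise. In particular, it is coNP-complete for $M_n(\trop)$ for every $n \geq 2$.
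\end{corollary}
\begin{proof}
The case of a partial order is \cite[Theorems 5.3 and 8.3]{DJK}. Otherwise two distinct elements are related in both directions, so $\Gamma(\trop)$ contains a copy of $M_2(\trop)$. It also embeds in $M_{|\Gamma|}(\trop)$, and hardness follows from Theorem~\ref{thm_hard}.

It remains to give a certificate for the failure of an identity $u = v$. By \cite[Proposition 2.2]{DJK}, we need only consider matrices whose entries in all positions $i \preceq j$ are finite. Regard these entries as real unknowns, and let $V_t$ be the matrix assigned to the $t$th letter of $v$. The identity fails exactly when, after possibly exchanging its sides, some walk $\rho$ along $u$ from $i$ to $j$ can be made heavier than every walk along $v$ from $i$ to $j$. By scaling, the margin can be taken to be at least $1$.

For a given $\rho$, introduce further unknowns $F_t(k)$ for $1 \leq t \leq |v|$ and $k \succeq i$. The condition on $\rho$ is then equivalent to the solvability of the linear inequalities
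\begin{gather*}
F_1(k) \geq (V_1)_{ik}, \qquad F_t(l) \geq F_{t-1}(k) + (V_t)_{kl} \quad (t \geq 2, \ k \preceq l), \\
\textrm{weight}(\rho) \geq F_{|v|}(j) + 1.
\end{gather*}
This can be tested in polynomial time by linear programming, so $\rho$ is a certificate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aird} T.~Aird, \emph{Identities of tropical matrices and plactic monoids}, arXiv:2103.01704.

\bibitem{DJK} L.~Daviaud, M.~Johnson and M.~Kambites, \emph{Identities in upper triangular tropical matrix semigroups and the bicyclic monoid}, J. Algebra \textbf{501} (2018), 503--525; arXiv:1612.04219.

\bibitem{DRS} I.~Dinur, O.~Regev and C.~Smyth, \emph{The hardness of $3$-uniform hypergraph coloring}, Combinatorica \textbf{25} (2005), 519--535.

\bibitem{I14} Z.~Izhakian, \emph{Semigroup identities in the monoid of triangular tropical matrices}, Semigroup Forum \textbf{88} (2014), 145--161; erratum, \textbf{92} (2016), 733.

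\bibitem{IM10} Z.~Izhakian and S.~W.~Margolis, \emph{Semigroup identities in the monoid of two-by-two tropical matrices}, Semigroup Forum \textbf{80} (2010), 191--218.

\bibitem{IM18} Z.~Izhakian and G.~Merlet, \emph{Semigroup identities of tropical matrices through matrix ranks}, arXiv:1806.11028.

\bibitem{JY} J.~Jiao and M.~Yue, \emph{The finite basis problem and subvariety intervals for max-plus matrix semirings}, arXiv:2610.20257.

\bibitem{JT} M.~Johnson and N.~M.~Tran, \emph{Geometry and algorithms for upper triangular tropical matrix identities}, J. Algebra \textbf{530} (2019), 470--507.

\bibitem{KV} N.~V.~Kitov and M.~V.~Volkov, \emph{Identities in twisted Brauer monoids}, arXiv:2208.00484.

\bibitem{MNS} G.~Merlet, T.~Nowak and S.~Sergeev, \emph{Weak CSR expansions and transience bounds in max-plus algebra}, Linear Algebra Appl. \textbf{461} (2014), 163--199.

\bibitem{O15} J.~Okni\'nski, \emph{Identities of the semigroup of upper triangular tropical matrices}, Comm. Algebra \textbf{43} (2015), 4422--4426.

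\bibitem{Shitov} Y.~Shitov, \emph{A semigroup identity for tropical $3 \times 3$ matrices}, Ars Math. Contemp. \textbf{14} (2018), 15--23.

\bibitem{Wrochna} M.~Wrochna, \emph{A note on hardness of promise hypergraph colouring}, arXiv:2205.14719.

\bibitem{XR} C.~Xu and K.~Regan, \emph{An improved lower bound for separating words by permutation automata}, arXiv:2610.11098.

\end{thebibliography}

\end{document}
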